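\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\bdry}{\partial}

\begin{document}
\title{Depth and tension of non-loose knots via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Onaran proved that the order, tension, and depth of a Legendrian knot in an overtwisted contact $3$--manifold are three different invariants, each bounded by the next. We reprove this without surgery diagrams or any classification of Legendrian knots. Our examples have tension one and any prescribed depth.
\end{abstract}

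\maketitle

\section{Introduction}

An {\em overtwisted disk} is an embedded disk whose boundary is Legendrian with $\tb=0$. Let $(M,\xi)$ be a closed, connected, co-oriented contact $3$--manifold that contains one. A Legendrian knot $L \subset M$ is {\em loose} if it misses some overtwisted disk, and {\em non-loose} otherwise. Baker-Onaran \cite{BO} measure how far $L$ is from being loose in three ways.
\begin{itemize}
\item The {\em depth} $d(L)$ is the least number of points in which $L$ meets an overtwisted disk transverse to it.
\item The {\em tension} $t(L)$ is the least number of stabilizations after which $L$ is loose.
\item For null-homologous $L$, the {\em order} is $\bar o(L)=o(L)+o(-L)$. Here $o(L)$ is the least $k\geq 0$ with $U^k\cdot\frL(L)=0$, and $\frL(L)\in HFK^-(-M,L)$ is the invariant of \cite{LOSS}.
\end{itemize}
Their main result \cite[Theorems 1.0.1--1.0.3]{BO} is that these invariants are ordered and distinct. It consists of the next three theorems, the second of which we state in a stronger form.

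\begin{thm}\label{thm:ineq}
Every Legendrian knot $L$ in an overtwisted contact $3$--manifold has $t(L)\leq d(L)$. If $L$ is null-homologous, then also $\bar o(L)\leq t(L)$.
\end{thm}

\begin{thm}\label{thm:gap}
For every integer $q\geq 2$ there is a non-loose Legendrian knot $L$ with
\[ 1=t(L)<d(L)=q. \]
\end{thm}

\begin{proof}[Sketch of Proof]
The knot is a leaf of a linearly foliated Heegaard torus in a lens space. It has $q$ lifts to a $q$--fold cover, and each lift by itself has tight complement. An overtwisted disk lifts too and must meet all of them, so $d(L)\geq q$. On the other hand, $L$ crosses an explicit overtwisted disk in $q$ parallel sheets. These can be placed so close together that one zigzag clears them all.
\end{proof}

\begin{thm}\label{thm:unknot}
If $L$ is a non-loose Legendrian unknot, then $t(L)=d(L)=1$ and $\bar o(L)=0$.
\end{thm}

Most of the work in the original proof goes into the last two theorems, and that is where ours is simpler. To find a knot with $1=t<d$, Baker-Onaran characterize depth one by contact surgery, prove a rational Bennequin inequality for non-loose knots, and compute rational classical invariants from surgery diagrams. They then appeal to the Etnyre-Honda classification of Legendrian torus knots \cite{EH} and to an overtwistedness theorem of Lisca-Stipsicz \cite{LS}. Our proof of Theorem~\ref{thm:gap} uses none of this, and no convex surfaces. Its one substantial input is Bennequin's theorem that the standard $S^3$ is tight \cite{Be}.

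For unknots, they combine their surgery characterization with the Eliashberg-Fraser classification \cite{EF}, the prime decomposition of tight manifolds, and Plamenevskaya's diagrams \cite{Pl}. We instead attach one bypass. For Theorem~\ref{thm:ineq} we keep their short argument, adding a check that an overtwisted disk can be made standard without gaining intersections with $L$.

Other parameters in our construction separate all three invariants on a single knot.

\begin{thm}\label{thm:null}
For every odd $q\geq 3$ there is a null-homologous Legendrian knot $L$ with
\[ 0=\bar o(L)<t(L)\leq 2<d(L)=q. \]
\end{thm}

Since \cite{BO} appeared, Ito-Kawamuro \cite{IK} have produced knots of depth greater than one from right-veering open books. One of their constructions also uses coverings, though there the example lies in an overtwisted cover of a tight manifold, while ours lies in the base. Etnyre-Min-Mukherjee \cite{EMM} deduce from their classification of non-loose torus knots that tension, and hence depth, is unbounded, but they leave open whether $d-t$ is. Theorems~\ref{thm:gap} and~\ref{thm:null} show that it is, even for null-homologous knots. This answers parts (1) and (3) of \cite[Problem 6.6]{BO}; we know of no earlier answer.

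\subsection{Outline}
Section~\ref{sec:prelim} sets up the models and states the facts we quote about convex surfaces. Section~\ref{sec:OT} contains two lemmas on overtwisted disks. The theorems are proved in section~\ref{sec:main}, and section~\ref{sec:prob} poses two questions. Theorem~\ref{thm:gap} needs only sections~\ref{sec:fronts}, \ref{sec:lens}, \ref{sec:zigzag}, and~\ref{sec:gap}.

\subsection{Acknowledgements}
Several ideas here are borrowed. Lemma~\ref{lem:zigzag} is the move of \cite[Theorem 4.1.4]{BO} in other coordinates, and all our uses of $\frL$ follow \cite{BO}. Fronts on the torus, and straight fronts as a source of non-loose knots, come from Dymara \cite{Dy}. The regluing in Lemma~\ref{lem:tight} is a hands-on form of contact $(1/n)$--surgery on a leaf, as in Ding-Geiges \cite{DG}. Lemma~\ref{lem:nonpos} is due to Eliashberg-Fraser \cite{EF}, and our treatment of unknots is in the spirit of the Etnyre-Vogel argument in \cite{Et}.

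\section{Preliminaries}\label{sec:prelim}

\subsection{Fronts}\label{sec:fronts}
Let $F$ be the plane, a cylinder, or the torus $T^2=\R^2/\Z^2$, with coordinates $(x,y)$. Give $F\times\R$ the contact form
\[ \alpha=\sin\theta\,dx-\cos\theta\,dy \]
and the orientation $\alpha\wedge d\alpha$. We think of $(x,y,\theta)$ as the direction $(\cos\theta,\sin\theta)$ at the point $(x,y)$. A curve is Legendrian exactly when its projection to $F$, its {\em front}, has velocity parallel to this direction. Where $|\theta|<\pi/2$ the contact structure is $\ker(dy-\tan\theta\,dx)$. There fronts are the usual ones, and inserting a small zigzag is a stabilization.

A local diffeomorphism of $F$ acts on directions through its derivative. Once a branch of the new angle is chosen, it therefore induces a local contactomorphism of $F\times\R$, which we denote by the same symbol. For maps preserving the direction $(0,1)$ we take the branch that fixes $\theta=\pi/2$.

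\subsection{Contact lens spaces}\label{sec:lens}
Let $a,b\in\Z^2$ be primitive vectors with arguments $\theta_a\in(-\pi/2,\pi/2)$ and $\theta_b\in(\pi/2,3\pi/2)$. The characteristic foliations on the two ends of $T^2\times[\theta_a,\theta_b]$ consist of circles parallel to $a$ and to $b$. Collapsing these circles gives a closed contact manifold $M(a,b)$. This is a contact cut \cite{Le}: after a linear change of coordinates on $T^2$, each end becomes $(S^1\times D^2,\ker(dz+\rho^2d\varphi))$.

The torus $T=\{\theta=\pi/2\}$ splits $M(a,b)$ into solid tori $V_a$ and $V_b$. It is foliated by the Legendrian circles $\{x=\text{const}\}$, which we call {\em leaves}. Translations of $T^2$ act by contactomorphisms and carry any leaf to any other.

If $\det(a,b)=1$, an element of $SL_2(\Z)$ takes $a,b$ to $(1,0),(0,1)$ and takes $[\theta_a,\theta_b]$ to $[0,\pi/2]$. So in this case $M(a,b)$ is the standard contact $S^3$, which contains no overtwisted disk \cite{Be}.

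\subsection{Convex surfaces}\label{sec:convex}
Let $\Sigma$ be a compact oriented surface whose boundary is empty or Legendrian. It is {\em convex} if some contact vector field is transverse to it. After its Hamiltonian is cut off, such a field sweeps out an $\R$--invariant neighborhood $\Sigma\times\R$, as thin as we like. The {\em dividing set} $\Gamma\subset\Sigma$ is the zero set of the Hamiltonian, and it separates $\Sigma$ into regions $\Sigma_\pm$. The characteristic foliation is directed by a flow that expands area on $\Sigma_+$, contracts area on $\Sigma_-$, and crosses $\Gamma$ from $\Sigma_+$ to $\Sigma_-$. We quote four facts from Giroux \cite{Gi} and Honda \cite[Section 3]{Ho}.

\begin{enumerate}
\item[(C1)] A disk with Legendrian boundary and $\tb\leq0$ becomes convex after a perturbation rel boundary that is $C^0$--small near the boundary and $C^\infty$--small elsewhere. Its dividing set is non-empty and contains exactly $|\tb|$ arcs.

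\item[(C2)] (Giroux's criterion.) A convex disk $\Delta$ with no closed dividing curve has a tight neighborhood. If it has a closed dividing curve, then $\Delta\times\R$ contains an overtwisted disk.

\item[(C3)] (Flexibility.) Any singular foliation divided by $\Gamma$ and tangent to $\bdry\Sigma$ can be made the characteristic foliation by an isotopy of $\Sigma$ through graphs in $\Sigma\times\R$. In this way a simple closed curve $\gamma$ disjoint from $\Gamma$ can be made Legendrian, provided every component of $\Sigma-(\Gamma\cup\gamma)$ borders on $\Gamma$. Its contact framing is then the framing given by $\Sigma$.

\item[(C4)] (Bypasses.) A null-homologous Legendrian knot with $\tb=n\neq0$ has a neighborhood $N$ whose boundary is convex, with two dividing curves of slope $n$ and Legendrian rulings of slope $0$. Here the Seifert longitude has slope $0$ and the meridian has slope $\infty$. The rulings have $\tb=-|n|$. Suppose one of them bounds a convex disk outside $N$ whose dividing set consists of two or more arcs. Then the disk yields a bypass, and attaching it thickens $N$ to a concentric solid torus with convex boundary. The new dividing slope is the last Farey neighbor of $n$ met on going from $n$ to $0$ in the increasing direction around $\R\cup\{\infty\}$.
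\end{enumerate}

\section{Basics on Overtwisted Disks}\label{sec:OT}

\subsection{Clearing a wall}\label{sec:zigzag}
Our local model for an overtwisted disk is the {\em wall}
\[ W=\{y=0,\ \theta\geq0\}\subset\R^2\times\R. \]
A Legendrian curve misses $W$ if its front meets the $x$--axis only at points where $\theta<0$.

\begin{lemma}\label{lem:zigzag}
Suppose a Legendrian arc meets $W$ transversally in the single point $(0,0,\theta_0)$, where $0<\theta_0<\pi$. Let $\Omega$ be any neighborhood of the segment $\{(0,0)\}\times[0,\theta_0]$. Then a Legendrian isotopy and one stabilization, both supported in $\Omega$, make the arc disjoint from $W$.
\end{lemma}

\begin{proof}
Shrink $\Omega$ so that it contains only a short piece of the arc. By transversality the front of this piece is smooth, and it crosses the $x$--axis at angle $\theta_0$. Straighten it by an orientation preserving diffeomorphism fixing the $x$--axis pointwise. This preserves $W$, so we may assume that the arc is $\{x=0,\ \theta=\pi/2\}$.

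Now bend the front. Going upward, let it lean slightly left, swing right to pass through the origin along $y=x^3$, and lean slightly left again to rejoin the $y$--axis. Given $\epsilon>0$, we can do this with $y$ strictly increasing and the tangent angle in $[0,\pi/2+\epsilon]$. Both properties persist along the straight-line homotopy from the old front to the new one. Dilations do not change angles, so a small enough copy of this homotopy lifts to a Legendrian isotopy in $\Omega$.

Finally, insert at the origin a tiny zigzag with horizontal cusps along which $y$ still increases, as on the left of Figure~\ref{fig}. A rescaled copy of $x=\tau^3-3\tau$, $dy/dx=\tau^2-1$ will do. The new front meets the $x$--axis only once, on the middle branch of the zigzag, and there $\theta<0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \h in {-0.1,0,0.1} {\draw[gray] (-1.7,\h)--(1.7,\h);}
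\draw[thick] (0,-1.7) to[out=90,in=270] (-0.3,-0.8) to[out=90,in=180] (0.8,-0.35)
  to[out=180,in=0] (-0.8,0.35) to[out=0,in=270] (0.3,0.8) to[out=90,in=270] (0,1.7);
\begin{scope}[xshift=3.5cm]
\draw (0,-1.7) rectangle (3.4,1.7);
\draw[very thick] (0,-1.7)--(0,1.7) (3.4,-1.7)--(3.4,1.7);
\clip (0,-1.7) rectangle (3.4,1.7);
\foreach \ya/\yb in {-3.3/-0.1,-0.1/0,0/0.1,0.1/3.3}
  {\draw[gray] (0,\ya)--(0.85,\ya) .. controls (1.7,\ya) and (1.7,\yb) .. (2.55,\yb)--(3.4,\yb);}
\end{scope}
\end{tikzpicture}
\caption{Left: a zigzag that clears one wall also clears all nearby walls. Right: a curve of class $(3,1)$ on $T^2$ whose strands cross the circle $\{x=0\}$, drawn as the vertical sides, in one bunch.}
\label{fig}
\end{figure}

\subsection{Standard disks}\label{sec:standard}
An overtwisted disk is {\em standard} if it has the characteristic foliation of $\{z=0,\ \rho\leq\pi\}$ in $(\R^3,\ker(\cos\rho\,dz+\rho\sin\rho\,d\varphi))$. This foliation consists of the radii and is divided by one circle. It determines the germ of the contact structure along the disk \cite{Gi}. Away from the $z$--axis put $(x,y)=(\varphi,z)$, and let $\theta$ be the argument of $(-\cos\rho,\ \rho\sin\rho)$. The contact structure becomes $\ker\alpha$, the disk minus its center becomes $\{y=0,\ 0\leq\theta<\pi\}$, and the radii become the segments $\{x=\text{const}\}$.

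\begin{lemma}\label{lem:standard}
Suppose $L$ meets an overtwisted disk $D$ transversally in $k$ points. After a Legendrian isotopy, $L$ meets a standard overtwisted disk transversally in at most $k$ points, which lie in the interiors of distinct radii.
\end{lemma}

\begin{proof}
Perturb $L$ off $\bdry D$ and make $D$ convex by (C1). Neither step adds intersections.

We first move $L\cap D$ into $\Gamma$. The set of points whose forward orbit stays in $D_+$ is mapped into itself by an area-expanding flow, so it has measure zero. The same holds for backward orbits in $D_-$. After a small isotopy of $L$, the points of $L\cap D$ therefore lie on distinct orbits that cross $\Gamma$. Hamiltonians vanishing on $D$ generate contact flows that move $D$ along these orbits at any prescribed speed. We use one to slide the points into $\Gamma$.

Now the Hamiltonian of the transverse contact vector field vanishes on $L\cap D$. Hence, without changing it on $D$, we can make it vanish on all of $L$. The new vector field is still transverse to $D$, and it is tangent to $L$, even after it is cut off. So $L$ meets the resulting neighborhood $D\times\R$ in at most $k$ vertical lines, all lying over $\Gamma$.

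By (C1), $\Gamma$ is a non-empty union of circles. If there is only one, put $D'=D$. Otherwise use (C3) to make a curve just outside an innermost circle Legendrian, and let $D'$ be the disk it bounds. In both cases $D'$ is divided by one circle, so (C3) makes it standard. As $D'$ is a graph over part of $D$, each vertical line of $L$ meets it at most once, and transversally. These points lie on the dividing circle, which crosses each radius once.
\end{proof}

\section{Comparing Depth, Tension, and Order}\label{sec:main}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Apply Lemma~\ref{lem:standard} with $k=d(L)$. The radial segments from the intersection points to the boundary are disjoint, and near each of them the disk is a wall. By Lemma~\ref{lem:zigzag}, one stabilization for each segment frees $L$ from the disk. Thus $t(L)\leq d(L)$.

By \cite[1.4 and 1.6]{LOSS}, $\frL$ vanishes on loose knots, is unchanged by negative stabilization, and is multiplied by $U$ under positive stabilization. Reversing the orientation of $L$ exchanges the two signs. So if $i$ positive and $j$ negative stabilizations loosen a null-homologous $L$, then
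\begin{equation}\label{eq:order}
o(L)\leq i \quad\text{and}\quad o(-L)\leq j.
\end{equation}
Taking $i+j=t(L)$ gives $\bar o(L)\leq t(L)$.
\end{proof}

\subsection{Small tension and large depth}\label{sec:gap}
Fix an integer $q\geq1$ and integers $r<s$, both coprime to $q$. Put
\[ a=(q,r),\qquad b=(-q,-s),\qquad M=M(a,b),\qquad L=\{x=0,\ \theta=\pi/2\}. \]
For Theorem~\ref{thm:gap} we will take $r=-1$ and $s=1$. Also fix $\theta_*\in(\pi/2,\theta_b)$.

Call a smooth simple closed curve $C\subset T^2$ {\em admissible} if it has class $(q,s)$ and is locally a graph over $x$ with slope greater than $r/q$. For instance, a straight line of slope $s/q$ is admissible. The tangent angle $\theta_C$ of an admissible curve lies in $(\theta_a,\pi/2)$, so $M$ contains the annulus
\[ \{(p,\theta) \colon p\in C,\ \theta_C(p)\leq\theta\leq\theta_*\}. \]
Its upper boundary is a meridian of the solid torus $\{\theta\geq\theta_*\}$. Cap it off in that solid torus to get a disk $D_C$. The boundary of $D_C$ is the Legendrian lift of $C$, and along it $D_C$ is tangent to the contact planes because both contain $\bdry_\theta$. So $D_C$ is an overtwisted disk. It meets $L$ transversally in $q$ points.

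\begin{lemma}\label{lem:tight}
If $q=1$, then the complement of $L$ is tight.
\end{lemma}

\begin{proof}
A disk that misses $L$ also misses the annulus $A=\{|x|\leq\epsilon\}\subset T$ for some small $\epsilon>0$. So it is enough to embed $M-A$ in the standard $S^3$.

For a smooth function $f$ with $f(x+1)-f(x)\in\Z$, let $\sigma_f(x,y)=(x,y+f(x))$. The induced contactomorphisms preserve $T$ and satisfy $\sigma_f\sigma_g=\sigma_{f+g}$. Let $n=r-s-1$. The linear map $\sigma_{nx}$ carries $V_b$ to $V_{b'}$, where $b'=(-1,1-r)$. Since $\det(a,b')=1$, the manifold $M(a,b')$ is the standard $S^3$.

Choose $f$ with $f(x+1)=f(x)+n$ and $f=0$ on $[\epsilon,1-\epsilon]$. Then $g=f-nx$ is periodic, so $\tau\mapsto\sigma_{\tau g}$ is a contact flow on $T^2\times\R$ that preserves $T$. Cut off its Hamiltonian outside a small neighborhood of $T$. The time-one map is then a contactomorphism $\psi$ of $V_b$ that equals $\sigma_g$ near $T$. Hence $\sigma_{nx}\psi\colon V_b\to V_{b'}$ equals $\sigma_f$ near $T$, and so it is the identity near $T-A$. Together with the identity of $V_a$, it gives a contactomorphism $M-A\to M(a,b')-A$.
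\end{proof}

\begin{prop}\label{prop:depth}
The knot $L$ has depth $q$. In particular it is non-loose.
\end{prop}

\begin{proof}
The disks $D_C$ show that $d(L)\leq q$. The covering $(x,y)\mapsto(qx,y)$ of $T^2$ sends $\tilde a=(1,r)$ to $a$ and $\tilde b=(-1,-s)$ to $b$. As $a$ and $b$ are primitive, it is injective on each collapsed circle. It therefore induces an unbranched contact covering $M(\tilde a,\tilde b)\to M$, in which the preimage of $L$ consists of the $q$ leaves $\{x=j/q\}$. Each of these leaves has tight complement by Lemma~\ref{lem:tight}.

Any overtwisted disk $D\subset M$ lifts to an overtwisted disk $\tilde D$, which must then meet all $q$ leaves. Since $\tilde D\to D$ is a bijection, $|L\cap D|\geq q$.
\end{proof}

\begin{prop}\label{prop:tension}
If $u\geq1$ and $v$ are integers with $r/q<v/u<s/q$, then $t(L)\leq u$.
\end{prop}

\begin{proof}
For $h\in\R$ consider the compact rectangle
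\[ W_h=\{|x|\leq\tfrac14,\ \ y=h+\tfrac vu x,\ \ \arctan\tfrac vu\leq\theta\leq\theta_*\}. \]
It lies in the region $\theta_a<\theta<\theta_b$ because $v/u>r/q$. In the local coordinates $(x,\ y-h-\frac vu x)$ it is a piece of a wall, which $L$ meets once. Apply Lemma~\ref{lem:zigzag} to $W_0$, and repeat the same move by translation at $W_{1/u},\dots,W_{(u-1)/u}$. This gives a $u$--fold stabilization $L'\subset\{|x|<\frac14,\ \theta<\theta_*\}$ that misses $W_h$ for all $h\in\frac1u\Z$. By compactness there is a $\delta\in(0,1)$ such that $L'$ misses $W_h$ whenever $h$ is within $\delta$ of $\frac1u\Z$.

It remains to find an admissible $C$ such that $D_C$ meets $\{|x|<\frac14,\ \theta<\theta_*\}$ only in these rectangles. When $u=s=1$ and $v=0$, let $C$ wind $q-1$ times almost horizontally and do nearly all its climbing on the last turn, as on the right of Figure~\ref{fig}. In general, put
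\[ h_i=(1-\delta)\frac{\lfloor ui/q\rfloor}{u}+\delta\,\frac iq \qquad (i\in\Z). \]
These numbers are strictly increasing and lie within $\delta$ of $\frac1u\Z$. They satisfy $h_{i+q}=h_i+1$ and, since $s/q>v/u$, also $h_{i+s}\geq h_i+v/u$. Let $\chi$ be a smooth non-decreasing function equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. The arcs
\[ y=\tfrac vu x+(1-\chi(x))\,h_i+\chi(x)\,(h_{i+s}-\tfrac vu),\qquad 0\leq x\leq1, \]
are disjoint, have slope at least $v/u$, and run from $(0,h_i)$ to $(1,h_{i+s})$. As $s$ is coprime to $q$, they project to a single admissible curve $C$. The part of $D_C$ in question lies in the rectangles $W_{h_i}$, so $L'$ misses $D_C$ and is loose.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $r=-1$ and $s=1$. By Proposition~\ref{prop:depth}, $d(L)=q$ and $t(L)\geq1$. Proposition~\ref{prop:tension} with $v/u=0/1$ gives $t(L)\leq1$.
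\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Write $q=2r+1$ and take $s=r+1$. The class of $L$ is $(0,1)=-a-b$, which is zero in $H_1(M)=\Z^2/\langle a,b\rangle$. The two propositions, with $v/u=1/2$, give $d(L)=q$ and $0<t(L)\leq2$.

The two loosening stabilizations are translates of one another, so they have the same sign. The involution $(x,y)\mapsto(-x,y-x)$ exchanges $a$ and $b$. It induces a contactomorphism of $M$ that fixes $L$ pointwise and reverses the co-orientation, and hence exchanges the signs of stabilizations. Thus \eqref{eq:order} holds for both $(i,j)=(2,0)$ and $(i,j)=(0,2)$, and $\bar o(L)=0$.
\end{proof}

\subsection{Unknots}

\begin{lemma}[\cite{EF}]\label{lem:nonpos}
In an overtwisted manifold, every Legendrian unknot $L$ with $\tb(L)\leq0$ is loose.
\end{lemma}

\begin{proof}
By (C1), $L$ bounds a convex disk $\Delta$. If $\Delta\times\R$ contains an overtwisted disk, then a vertical translate of that disk misses $L$. Otherwise (C2) puts $L$ in a tight open ball. Every tight open ball is contactomorphic to the standard $\R^3$ \cite{El}, in which contact dilations shrink $L$ towards any chosen point. Choosing a point off some overtwisted disk shows that $L$ is loose.
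\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknot}]
Let $n=\tb(L)$. By Lemma~\ref{lem:nonpos} we have $n\geq1$, and $n$ stabilizations of either sign loosen $L$. So $\bar o(L)=0$ by \eqref{eq:order}. Since $1\leq t(L)\leq d(L)$, it remains to find an overtwisted disk that meets $L$ once.

If $n=1$, then $L$ and its Legendrian push-off form a Hopf link. Stabilize the push-off once, away from $L$. It now has $\tb=0$, and it still bounds a disk meeting $L$ once.

If $n\geq2$, take $N$ as in (C4). A ruling curve bounds a disk outside $N$, which we make convex. Its dividing set has $n$ arcs by (C1). It has no closed curve by (C2), because $L$ is non-loose. The Farey neighbors of $n$ are $\infty$ and the numbers $n\pm1/k$ for $k\geq1$, all of which are positive. So the last one met on the way from $n$ through $\infty$ to $0$ is $\infty$, and $N$ thickens to a solid torus with meridional dividing curves. By (C3) its boundary carries a Legendrian meridian whose contact framing is the surface framing. This curve bounds an overtwisted meridian disk, which meets the core $L$ once.
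\end{proof}

\section{Problems and Questions}\label{sec:prob}

Our lower bound on depth comes from the fundamental group of the ambient manifold, so it gives nothing in $S^3$.

\begin{question}
Is $d-t$ unbounded among the non-loose Legendrian knots in $S^3$?
\end{question}

Theorems~\ref{thm:gap} and~\ref{thm:unknot} realize every pair $(t,d)=(1,q)$ with $q\geq1$.

\begin{question}
Is every pair $1\leq t\leq d$ realized? In particular, is the tension of the knot in section~\ref{sec:gap} always the least denominator of a fraction in $(r/q,\,s/q]$?
\end{question}

\end{document}
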